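\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\dom}{\mathrm{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Coloring distance graphs by labeling algebraic sets\footnote{2020 AMS subject classification 03E35, 03E25, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zapletal's theorem that, consistently with ZF+DC, the rational distance graph is countably chromatic on $\R^n$ but not on $\R^{n+1}$. The proof covers the general form of the theorem, for all $\sigma$-algebraic graphs without perfect cliques. It separates the chromatic numbers without an inaccessible cardinal.
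\end{abstract}

\section{Introduction}

For $n\geq 1$, join two points of $\R^n$ when their distance is a positive rational, and call the resulting graph $\Gamma_n$. Under the Axiom of Choice, countably many colors suffice for $\Gamma_n$. This is due to Erd\H{o}s and Hajnal \cite{eh} for $n=2$, to Erd\H{o}s and Komj\'ath \cite{ek} for $n=3$, and to Komj\'ath \cite{komjath} in general. Zapletal \cite{z:distance} showed that without choice, a coloring in one dimension need not yield a coloring in the next. We give a short proof of his result.

\begin{theorem}
\label{main1}
Fix $n\geq 1$. If ZF is consistent, then so is ZF+DC together with the assertion that $\Gamma_n$ is countably chromatic and $\Gamma_{n+1}$ is not.
\end{theorem}

\noindent In \cite{z:distance}, which followed work on $n\leq 2$ in \cite{lz} and on $n=3$ in \cite{z:three}, an inaccessible cardinal is assumed, with the suggestion that it can probably be removed. The result is derived there from a more general one, which we also prove. A graph on $\R^n$ is \emph{$\sigma$-algebraic} if there are real polynomials $\phi_i$, $i\in\omega$, such that its edges are the pairs of distinct points at which some $\phi_i$ vanishes. A set \emph{realizes all small distances} if every sufficiently small positive real is the distance between two of its points.

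\begin{theorem}
\label{main2}
Suppose that $\Gamma$ is a $\sigma$-algebraic graph on $\R^n$ without a perfect clique.
\begin{enumerate}
\item There is a model of ZF+DC where $\Gamma$ is countably chromatic and every countable partition of $\R^{n+1}$ has a piece which realizes all small distances.
\item Given an inaccessible cardinal, the model can be chosen so that every nonmeager subset of $\R^{n+1}$ realizes all small distances.
\end{enumerate}
\end{theorem}

\noindent Item (2) is \cite[Theorem 1.2]{z:distance}.\footnote{That statement has the word ``hypergraph'', but its definition and its proof concern graphs.} Item (1) implies Theorem~\ref{main1}. Indeed, every clique of $\Gamma_n$ is countable, since its points are determined by their distances from a finite subset with the same affine span.

We know of two earlier proofs. In \cite{z:distance}, a forcing condition is a partial coloring which must use prescribed colors infinitely often on each uncountable irreducible algebraic set over its support. Extending such a coloring takes a system of finite approximations and a Baire category argument on nonsingular points, and balance is proved under the Continuum Hypothesis. The recent proof in \cite[Sections 3 and 7]{z:solovay} treats $\Gamma_n$ within an axiomatic theory of independence relations in the Solovay model. It uses a lighter poset, of \emph{neighborhood colorings}, and quotes a separate ZFC theorem for the existence of total ones. Such colorings do not exist for all the graphs in Theorem~\ref{main2}.\footnote{A neighborhood coloring assigns basic open sets $c(x)\ni x$ so that $x\notin c(y)$ or $y\notin c(x)$ for adjacent $x,y$. On $\R$, join each rational to all other points. By the Baire category theorem, some fiber $c^{-1}\{O\}$ is dense in a subinterval of $O$. A rational in that interval and a nearby point of the fiber violate the requirement.}

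Our conditions attach a natural number to each algebraic set in their domain, and a ball to each point. No color is required to occur, so each new label is chosen in one step, by taking a large enough number and a small enough ball. A single extension argument, Proposition~\ref{extension}, then supplies density, total conditions and amalgamation. It also proves the ZFC theorem \cite{komjath,schmerl} that $\Gamma$ is countably chromatic. Only textbook facts are quoted. Our method leaves the following open.

\begin{question}
Can the inaccessible cardinal be removed from Theorem~\ref{main2}(2)?
\end{question}

\noindent Several ideas are borrowed. The plan is that of balanced forcing \cite{lz}, as applied in \cite{z:distance}. Section~\ref{independent} gives direct proofs of the needed cases of Zapletal's results on Krull dimension and duplication \cite{z:krull,z:distance}, and Section~\ref{preservation} adapts his preservation argument. Our numbers descend from the auxiliary finite sets in the approximations of \cite{z:distance}; the new step is to put them into the conditions and the ordering, in place of all demands on the occurrence of colors. Balls avoiding earlier neighbors appear in \cite{z:closed,z:solovay}. Induction on cardinality with finitely many earlier pieces goes back to Davies \cite{davies}. Conditions drawn from intermediate models, with no inaccessible, are used in \cite{bcswy,fatalini}. For forcing we follow \cite{jech}; DC stands for dependent choice.

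\section{Independent extensions}
\label{independent}

Fix $n\geq 1$. An \emph{algebraic set} is the zero set in $\R^n$ of a real polynomial. It is \emph{irreducible} if it is nonempty and not the union of two proper algebraic subsets. A \emph{rational ball} is an open ball with rational center and radius. We use the following classical facts; see \cite{bcr}.

\begin{fact}
\label{algebra}
\begin{enumerate}
\item The algebraic sets are closed under finite unions and arbitrary intersections, and they admit no infinite strictly decreasing sequence. Each is a finite union of irreducible ones.
\item A strictly decreasing sequence of irreducible sets has at most $n+1$ terms.
\item An algebraic set has finitely many connected components. Hence it is finite or contains a perfect set.
\item (Tarski) Every inclusion between real closed fields is elementary.
\end{enumerate}
\end{fact}

\noindent In this section, models are transitive models of ZFC inside a common extension. We identify an algebraic set of a model $M$ with the set defined by the same polynomial in any larger model, and call it \emph{algebraic over $M$}. By (4), this identification preserves all properties expressible in the ordered field of reals. It also preserves irreducibility, as one sees by treating each degree of polynomials separately.

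\begin{definition}
For an algebraic set $A$, let $A^M$ be the least superset of $A$ which is algebraic over $M$. Models $M_0,M_1\supseteq M$ are \emph{independent over $M$} if $A^{M_{1-i}}=A^M$ whenever $i<2$ and $A$ is algebraic over $M_i$.
\end{definition}

\noindent The operation $A\mapsto A^M$ commutes with finite unions. If $A$ is irreducible, then so is $A^M$: otherwise $A^M$ would split into two proper subsets algebraic over $M$, and one of them would contain $A$.

\begin{proposition}
\label{interpolation}
Let $M\subseteq N$ be models, and let $g$ be generic over $N$ for a poset in $M$. If $C$ is algebraic over $N$, $B$ is algebraic over $M[g]$, and $C\subseteq B$, then $C^M\subseteq B$.
\end{proposition}

\begin{proof}
Let $B$ be the zero set of $f\in M[g]$. View $f$ as a point of the Euclidean space of polynomials of degree at most $\deg f$, with a name $\dot f\in M$. Let $F$ be the closed subspace of polynomials vanishing on $C$. The elements of $F\cap M$ vanish on $C^M$, so it suffices to show that $f$ is a limit of them.

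Let $O$ be any rational ball containing $f$, and let $r\in g$ force over $N$ that $\dot f\in F\cap O$. In $M$, choose conditions $r\geq r_0\geq r_1\geq\cdots$ and rational points $t_j$ with $r_j\Vdash|\dot f-t_j|<2^{-j}$. The points $t_j$ converge to some $t\in M$. The same inequalities are forced over $N$, so each $t_j$ is within $2^{-j}$ of $F\cap O$. Thus $t\in F\cap\overline O$.
\end{proof}

\begin{proposition}
\label{pigeonhole}
If $g_0,\dots,g_n$ are mutually generic over $M$ and $A$ is any irreducible algebraic set, then $A^{M[g_i]}=A^M$ for some $i\leq n$.
\end{proposition}

\begin{proof}
The $n+2$ irreducible sets $C_i=A^{M[g_j\colon j<i]}$, $i\leq n+1$, decrease with $i$. By Fact~\ref{algebra}(2), for some $i\leq n$ we have $C_i=C_{i+1}\subseteq A^{M[g_i]}$. Proposition~\ref{interpolation} now gives $A^M\subseteq (C_i)^M\subseteq A^{M[g_i]}\subseteq A^M$.
\end{proof}

\noindent Let $S$ be the unit sphere of $\R^{n+1}$. A point of $\R^{n+1}$, of $S$, or of a finite product of these spaces is \emph{generic} over $M$ if it lies in every dense open set coded in $M$. This is genericity for the countable poset of basic open sets. A tuple is generic just when its entries are mutually generic.

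\begin{proposition}
\label{sphere}
Let $Q\in M$ be a poset and $\varepsilon\in M$ a positive real. Suppose that points $y\in\R^{n+1}$, $v\in S$ and filters $w,z\subseteq Q$ are mutually generic over $M$, and put $x=y+\varepsilon v$. Then $x,z$ are mutually generic over $M$, and $M[y,w]$, $M[x,z]$ are independent over $M$.
\end{proposition}

\begin{proof}
The map $(y,v)\mapsto(y+\varepsilon v,-v)$ is a homeomorphism coded in $M$, so $x,-v,z,w$ are also mutually generic. This proves the first assertion and shows that the two models play symmetric roles. It remains to show that $A^{M[x,z]}=A^M$ for every irreducible $A$ algebraic over $M[y,w]$.

Suppose that this fails for $A$. Over $M[y,w]$, some condition in the poset adding $(v,z)$ forces the failure. Take pairs $(v_i,z_i)$, $i\leq n$, meeting this condition and mutually generic over $M[y,w]$, and put $x_i=y+\varepsilon v_i$. Then $A^{M[x_i,z_i]}\neq A^M$ for all $i\leq n$. We contradict Proposition~\ref{pigeonhole} by showing that the pairs $(x_i,z_i)$ are mutually generic over $M$.

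Consider the map
\[
(y,v_0,\dots,v_n)\longmapsto(y+\varepsilon v_0,\dots,y+\varepsilon v_n)
\]
between manifolds of dimension $(n+1)^2$. If a tangent vector $(u,u_0,\dots,u_n)$ is in the kernel of its derivative, then $u=-\varepsilon u_i$ is orthogonal to $v_i$ for every $i$. So the kernel is trivial on the dense open set where $v_0,\dots,v_n$ span $\R^{n+1}$, and there the map is a local homeomorphism. Preimages of dense open sets are therefore dense open, and $(x_0,\dots,x_n)$ is generic over $M$. Finally, $(z_0,\dots,z_n)$ is generic over $M[y,w,v_0,\dots,v_n]$, hence over $M[x_0,\dots,x_n]$. The product lemma completes the proof.
\end{proof}

\section{A preservation theorem}
\label{preservation}

Assume $V=L[a]$ for a real $a$. Let $\kappa$ be either $\omega_1$ or an inaccessible cardinal, and let $G\subseteq\coll(\omega,{<}\kappa)$ be generic. In $V[G]$, a \emph{small model} is one of the form $V[s]$, where $s$ is an $\omega$-sequence of ordinals. An element of $V[s]$ is specified by $a$, $s$ and one ordinal, so every $\omega$-sequence of elements of small models belongs to a small model. Let $W$ be the class of sets hereditarily definable in $V[G]$ from $\omega$-sequences of ordinals.

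\begin{fact}
\label{collapse}
$W$ is a model of ZF+DC including all small models. For each small model $M$, the following hold in $V[G]$.
\begin{enumerate}
\item $V[G]$ is a $\coll(\omega,{<}\kappa)$-extension of $M$. By homogeneity, a statement with parameters in $M$ holds in $V[G]$ just when this poset forces it over $M$.
\item Each small model is included in $M[w]$ for some $\lambda<\kappa$ and some $w\in\lambda^\omega$ which is $\coll(\omega,\lambda)$-generic over $M$.
\item If a poset has size less than $\kappa$ in $M$, then each of its conditions belongs to a filter generic over $M$.
\item If $\kappa$ is inaccessible in $V$, then $\R\cap M$ is countable.
\end{enumerate}
\end{fact}

\noindent For inaccessible $\kappa$, these are the basic properties of Solovay's model \cite[Chapter 26]{jech}. For $\kappa=\omega_1$, the forcing just adds $\omega_1$ Cohen reals, and the fact is equally standard: each $s$ is added by countably many coordinates, a quotient of a countable poset is countable, and all countable atomless posets are equivalent to Cohen forcing. Recall also that $\sigma$-closed forcing over a model of ZF+DC preserves DC and adds no $\omega$-sequences of elements of that model.

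\begin{definition}
\label{balanced}
\begin{enumerate}
\item A subset of $\R^{n+1}$ is \emph{large} if, for every small model $M$, it contains a point generic over $M$.
\item A poset $P\in W$ is \emph{$n$-balanced} if each condition belongs to a small model, and for every small model $M$ and $p\in P\cap M$ there is $c\leq p$ in $M$ with the following property. Whenever small models $M_0,M_1$ are independent over $M$, any two conditions $p_0\in M_0$ and $p_1\in M_1$ below $c$ are compatible.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{preservationtheorem}
If $P$ is $\sigma$-closed and $n$-balanced, then in the $P$-extension of $W$ every large set realizes all small distances.
\end{theorem}

\begin{proof}
Suppose not. The extension satisfies DC and has no new $\omega$-sequences of reals. So there are a condition $p$, a name $\tau$, and a sequence of positive reals $\varepsilon_j\to 0$ in $W$ such that $p$ forces $\tau$ to be a large set in which no distance $\varepsilon_j$ occurs. Choose a small model $M$ containing $p$, this sequence, and parameters defining $P$ and $\tau$ in $V[G]$. Take $c\leq p$ as in Definition~\ref{balanced}.

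By largeness, some $p_0\leq c$ forces $y\in\tau$ for some point $y$ generic over $M$. Fact~\ref{collapse}(2) gives $\lambda<\kappa$ and a $\coll(\omega,\lambda)$-generic $w$ over $M[y]$ with $p_0\in M[y,w]$. Thus $(x,z)=(y,w)$ satisfies the statement
\begin{equation}
\text{some condition below $c$ in $M[x,z]$ forces over $W$ that $x\in\tau$.}\tag{$*$}
\end{equation}
By Fact~\ref{collapse}(1), statement $(*)$ can be expressed inside $M[x,z]$ by a fixed formula in $x$, $z$ and parameters from $M$. The forcing theorem over $M$ then gives a rational ball $U\ni y$ and a finite initial segment $t$ of $w$ such that $(*)$ holds for every pair $(x,z)\in V[G]$ generic over $M$ with $x\in U$ and $t\subseteq z$.

Choose $j$ with $y+\varepsilon_jS\subseteq U$. By Fact~\ref{collapse}(3), there are $v\in S$ and $z\in\lambda^\omega$ mutually generic over $M[y,w]$ with $t\subseteq z$. Put $x=y+\varepsilon_jv$. By Proposition~\ref{sphere}, $(x,z)$ is generic over $M$, so some $p_1\leq c$ in $M[x,z]$ forces $x\in\tau$. By the same proposition, $M[y,w]$ and $M[x,z]$ are independent over $M$. Hence $p_0$ and $p_1$ have a common extension. It forces the distance $\varepsilon_j$ to occur in $\tau$, a contradiction.
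\end{proof}

\section{A labeling poset}

It remains to color the graph by a poset to which Theorem~\ref{preservationtheorem} applies.

\begin{theorem}
\label{posettheorem}
In the setting of Section~\ref{preservation}, let $\Gamma$ be a $\sigma$-algebraic graph on $\R^n$, coded in $V$, without a perfect clique. Some $\sigma$-closed, $n$-balanced poset forces over $W$ that $\Gamma$ is countably chromatic.
\end{theorem}

\noindent The absence of a perfect clique is a $\Pi^1_2$ property of the code, so by Shoenfield absoluteness it holds in $V[G]$ and in all small models. The propositions below are proved in ZFC and will be applied inside small models.

\subsection{Preliminaries}

Let $\phi_i$, $i\in\omega$, be polynomials defining $\Gamma$, and put
\[
E_m=\{(x,y)\colon x=y\text{, or }\phi_i(x,y)\phi_i(y,x)=0\text{ for some }i<m\}.
\]
These relations are symmetric and algebraic, they increase with $m$, and their union consists of $\Gamma$ and the diagonal. For algebraic sets $A,B$, put
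\[
E_m(A)=\{y\colon A\times\{y\}\subseteq E_m\},\qquad
\rho(A,B)=\min\{m\colon A\times B\subseteq E_m\},
\]
where $\min\emptyset=\infty$. The set $E_m(A)$ is algebraic, being an intersection of algebraic sets. We identify a point $x$ with the algebraic set $\{x\}$.

\begin{definition}
A \emph{support} is a family $\cK$ of algebraic sets which contains $\R^n$, is closed under binary intersections and the operations $A\mapsto E_m(A)$, and contains every point of each of its finite members. For an algebraic set $A$, let $A^\cK$ be the least member of $\cK$ including $A$.
\end{definition}

\noindent The set $A^\cK$ exists by Fact~\ref{algebra}(1). An increasing union of supports is a support, and a family of $\mu$ algebraic sets generates a support of size at most $\mu+\aleph_0$.

\begin{proposition}
\label{closure}
Let $\cK$ be a support.
\begin{enumerate}
\item If $A$ is algebraic and $B\in\cK$, then $\rho(A,B)=\rho(A^\cK,B)$.
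\item If $x$ is a point not in $\cK$, then $x\notin E_m(x^\cK)$ for all $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $E_m(B)\in\cK$, it includes $A$ just when it includes $A^\cK$. This is (1). If (2) fails, then $\rho(x^\cK,x^\cK)=\rho(x,x^\cK)\leq m$, so $x^\cK$ is a clique. It is finite by Fact~\ref{algebra}(3), and so $x\in\cK$.
\end{proof}

\subsection{Proof of Theorem~\ref{posettheorem}}

A \emph{label} for an algebraic set $A$ is a number $h(A)\in\omega$, accompanied, when $A$ is a point $x$, by a rational ball $O(x)\ni x$.

\begin{definition}
A pair $A,B$ of labeled sets, possibly equal, is \emph{good} if
\begin{enumerate}
\item[(a)] $\rho(A,B)$ is either infinite or at most $\max(h(A),h(B))$;
\item[(b)] if $A$ and $B$ are adjacent points, then their labels differ.
\end{enumerate}
A \emph{labeling} assigns labels to a family of algebraic sets so that all pairs are good. A labeled set $A$ \emph{respects} a labeled support $\cK$ if
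\begin{enumerate}
\item[(c)] $h(A)\geq h(A^\cK)$;
\item[(d)] if $A$ is a point $x\notin\cK$, then $O(x)\cap E_{h(x)}(x^\cK)=\emptyset$.
\end{enumerate}
A \emph{condition} is a labeling whose domain is a support. For conditions $p,q$, write $q\leq p$ if $q$ extends $p$ and every member of $\dom(q)$ respects $\dom(p)$.
\end{definition}

\noindent Members of $\cK$ always respect $\cK$, so $\leq$ is reflexive. It is transitive because, for supports $\cK\subseteq\cL$, we have $(A^\cL)^\cK=A^\cK$ and $E_m(x^\cK)\subseteq E_m(x^\cL)$. The union of a descending sequence of conditions is a condition below all of them.

\begin{proposition}
\label{good}
Suppose that a support $\cK$ carries a labeling and that $A$ respects $\cK$. Then the pair $A,B$ is good for every $B\in\cK$.
\end{proposition}

\begin{proof}
We may assume $A\notin\cK$. If $\rho(A,B)$ is finite, then
\[
\rho(A,B)=\rho(A^\cK,B)\leq\max(h(A^\cK),h(B))\leq\max(h(A),h(B)).
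\]
If $A,B$ are adjacent points $x,y$ with $h(x)=h(y)=m$, this inequality gives $y\in E_m(x^\cK)$. By (d), $y\notin O(x)$, so $O(x)\neq O(y)$.
\end{proof}

\begin{proposition}
\label{extension}
Let $p$ be a labeling whose domain is the union of finitely many supports $\cK_i$, $i<k$, and let $\cL$ be any support. Then $p$ extends to a labeling of $\dom(p)\cup\cL$ in which every new set respects every $\cK_i$.
\end{proposition}

\begin{proof}
We use induction on $|\cL|$, for all $k$ and $p$ at once. If $\cL$ is countable, list the new sets as $A_0,A_1,\dots$ and label them in turn. Take $h(A_j)$ larger than the numbers
\[
h(A_j^{\cK_i})\ \ (i<k),\qquad h(A_l)\ \ (l<j),\qquad \rho(A_j,A_l)\ \ (l\leq j,\text{ when finite}).
\]
If $A_j$ is a point $x$, take $O(x)$ disjoint from the finitely many closed sets $E_{h(x)}(x^{\cK_i})$, as Proposition~\ref{closure}(2) allows. Each new set then respects each $\cK_i$. Pairs of new sets are good by the choice of $h$. A new set and an old one form a good pair by Proposition~\ref{good}.

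If $\cL$ is uncountable, write it as a continuous increasing union of supports $\cL_\xi$ of smaller cardinality. Label the families $\dom(p)\cup\cL_\xi$ by recursion, starting with the induction hypothesis for $\cL_0$ and taking unions at limits. To pass from $\xi$ to $\xi+1$, apply the induction hypothesis for $\cL_{\xi+1}$ with the $k+1$ supports $\cK_0,\dots,\cK_{k-1},\cL_\xi$.
\end{proof}

\noindent In particular, conditions exist ($k=0$), and a condition can be strengthened to one with any prescribed larger support as its domain ($k=1$).

\begin{proposition}
\label{amalgamation}
Let $c,p_0,p_1$ be conditions with domains $\cK,\cK_0,\cK_1$, where $p_0,p_1\leq c$. If $A^{\cK_{1-i}}=A^\cK$ for all $i<2$ and $A\in\cK_i$, then $p_0$ and $p_1$ are compatible.
\end{proposition}

\begin{proof}
If $A\in\cK_0\cap\cK_1$, then $A=A^\cK\in\cK$, so $p_0$ and $p_1$ agree on $A$. Every $A\in\cK_i$ respects $\cK$, and since $A^{\cK_{1-i}}=A^\cK$, it respects $\cK_{1-i}$. By Proposition~\ref{good}, $p_0\cup p_1$ is a labeling. Extend it by Proposition~\ref{extension} to a support including $\cK_0\cup\cK_1$. The result is below both conditions.
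\end{proof}

\begin{proof}[Proof of Theorem~\ref{posettheorem}]
Let $P$ consist of the conditions of all small models, preordered by $\leq$ under the identification of algebraic sets from Section~\ref{independent}. By Fact~\ref{algebra}(4), that identification preserves inclusion, intersection, finite sets, the operations $E_m$, and disjointness from a rational ball. So supports, conditions and $\leq$ keep their meaning in larger models. The poset $P$ is definable from $a$ and included in $W$, so it belongs to $W$. It is $\sigma$-closed, since a descending $\omega$-sequence lies in a small model and its union can be formed there.

Let $M$ be small and $p\in P\cap M$. Proposition~\ref{extension}, applied in $M$, gives $c\leq p$ in $M$ whose domain consists of all sets algebraic over $M$. Suppose that $p_0,p_1\leq c$ lie in small models $M_0,M_1$ independent over $M$. For $A\in\dom(p_i)$ we have
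\[
A^M=A^{M_{1-i}}\subseteq A^{\dom(p_{1-i})}\subseteq A^{\dom(c)}=A^M.
\]
Proposition~\ref{amalgamation}, applied in a small model including $M_0$ and $M_1$, shows that $p_0,p_1$ are compatible. Thus $P$ is $n$-balanced.

The model $M$ above can be chosen to contain any given point along with $p$. Hence a generic filter labels every point of $\R^n$. There are only countably many labels, and by (b) adjacent points receive different ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $a$ be a real coding the polynomials of $\Gamma$, and pass to $L[a]$. There $\Gamma$ still has no perfect clique, and an inaccessible cardinal remains inaccessible. Form $W$, with $\kappa=\omega_1$ for (1) and with $\kappa$ inaccessible for (2). Let $W[H]$ be an extension by the poset of Theorem~\ref{posettheorem}. It satisfies ZF+DC and has the same $\omega$-sequences of ordinals as $V[G]$. In it, $\Gamma$ is countably chromatic, and large sets realize all small distances by Theorem~\ref{preservationtheorem}.

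Suppose that $\R^{n+1}=\bigcup_{j\in\omega}Y_j$ in $W[H]$ and no $Y_j$ is large. By countable choice, pick sequences $s_j$ such that $Y_j$ has no point generic over $V[s_j]$. A point generic over a small model containing all the $s_j$ exists by Fact~\ref{collapse}(3), and it lies in no $Y_j$. This contradiction proves (1).

If $\kappa$ is inaccessible, then by Fact~\ref{collapse}(4) the points generic over any given small model form a comeager set in $W[H]$. So every nonmeager set is large, which proves (2).
\end{proof}

\end{document}
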